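\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\elem{E}
\DeclareMathOperator\kfunctor{K}
\DeclareMathOperator\glin{GL}
\DeclareMathOperator\slin{SL}
\DeclareMathOperator\Spec{Spec}
\newcommand\lelem{\overline{\mathrm E}}
\newcommand\paths{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand{\up}[2]{{^{#1}\!{#2}}}

\title{Fiberwise isotropic elementary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the elementary subgroup of a reductive group scheme over a commutative ring assuming only that its fibers have isotropic rank \(\geq 2\). Such a group scheme may be anisotropic over a local ring of the base. The subgroup is normal, is generated by a morphism from an affine space, agrees with the earlier constructions, and is perfect with the usual exceptions. We also prove that the condition on the fibers is necessary.
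\end{abstract}

\section{Introduction}

Let \(K\) be a commutative unital ring. Andrei Suslin \cite{suslin} proved that elementary transvections generate a normal subgroup of \(\glin(n, K)\) for \(n \geq 3\), and Giovanni Taddei \cite{taddei} extended this to Chevalley groups of rank \(\geq 2\). Because of these results the unstable \(\kfunctor_1\)-functor takes values in groups. For \(\slin_2\) over polynomial rings normality fails, as is shown by the matrices of Paul Cohn \cite{cohn}.

For a non-split reductive group scheme \(G\) over \(K\) the rank has to be replaced by an isotropy condition. If \(P \leq G\) is a strictly proper parabolic subgroup, let \(\elem_P(K)\) be generated by the unipotent radicals of \(P\) and of an opposite subgroup. Victor Petrov and Anastasia Stavrova \cite{ps} showed that \(\elem_P(K)\) is independent of \(P\), and hence normal, if \(G\) has isotropic rank \(\geq 2\) over every localization \(K_{\mathfrak m}\). Alexander Luzgarev and Stavrova \cite{ls} proved that it is then perfect, apart from the types \(\mathsf B_2\) and \(\mathsf G_2\) over the residue field \(\mathbb F_2\). Egor Voronetsky \cite{vor} removed the assumption that \(P\) exists. Under the same condition on the local isotropic rank he constructed a normal subgroup functor, generated by a morphism from an affine space, which coincides with \(\elem_P\) whenever the latter is defined. This is the most general construction known to us, and the later papers \cite{vor-k2, vor-k1} keep its hypothesis.

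Here we determine exactly when such a subgroup functor exists. The answer involves only residue fields: \emph{every simple factor of every fiber of \(G\) must have isotropic rank at least \(2\)}. This is strictly weaker than the local condition. In \S 2 we give an example where the fibers satisfy it, but \(G\) has no proper parabolic subgroups over one of the local rings of \(K\). If \(K\) is a regular domain, then our condition has to be checked only over the field of fractions, whereas the passage from generic to local isotropy is the subject of a conjecture of Colliot-Th\'el\`ene and Panin, see \cite{cesnavicius}. Under the condition on the fibers we define a subgroup \(\elem_G \leq G\) without making any choices. In theorem \ref{generation} we prove that it is normal and generated by a morphism from an affine space. Theorem \ref{comparison} identifies it with the groups from \cite{ps} and \cite{vor}, and theorem \ref{perfect} shows that it is perfect. The converse is theorem \ref{criterion}. It also shows that, for a given \(P\), the groups \(\elem_P(R)\) are normal for all \(K\)-algebras \(R\) if and only if the condition on the fibers holds.

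Root elements are now available only over \'etale neighborhoods of points, so Zariski patching has to be replaced by Nisnevich patching. We use the dilation method of Quillen and Suslin \cite{quillen, suslin}, the factorization of elementary elements along \'etale neighborhoods from \cite{abe, stavrova}, and generic elements as in \cite{stepanov, vor}. The local-global principle in lemma \ref{lgp} is an unstable counterpart of a part of van der Kallen's descent theorem \cite{vdk}. We deduce it from Stavrova's theorem on the projective line by an argument in the spirit of \cite{fedorov-panin, psv}. The main step is lemma \ref{descent}, where an elementary decomposition is descended from an \'etale neighborhood with the help of two affine spaces glued along this neighborhood. The argument for fibers of rank one is a variant of the amalgam decomposition of Nagao, Soul\'e, and Margaux \cite{margaux}.

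\section{Isotropic rank of fibers}

All rings are commutative and unital. We fix a non-zero ring \(K\) and a reductive group scheme \(G\) over \(K\). For an ideal \(I\) of a \(K\)-algebra \(R\) let \(G(R, I)\) be the kernel of \(G(R) \to G(R / I)\). Images of an element under ring homomorphisms are usually denoted by the same letter. We say that an identity in \(G(R[v])\) holds \textit{over} an \(R\)-algebra \(R'\) if it holds in \(G(R'[v])\). Here \(v\) may be a tuple of variables, and \(G(R[v], v)\) consists of all \(g\) with \(g(0) = 1\).

A morphism \(f \colon \mathbb A^N \to G\) is \textit{pointed} if \(f(0) = 1\). We write \(\langle f(I) \rangle \leq G(R)\) for the subgroup generated by all \(f(a)\) with \(a \in I^N\). Following \cite{vor}, the subgroup functor \(R \mapsto \langle f(R) \rangle\) is called \textit{scheme generated} by \(f\). If \(f\) and \(f'\) are pointed, then their product \(f(x) f'(x')\) in independent variables generates the same subgroups as \(f\) and \(f'\) together.

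A parabolic subgroup \(P \leq G\) is \textit{strictly proper} if its image in each simple factor of each geometric fiber of the adjoint group is proper. Choose an opposite subgroup \(P^-\), denote the unipotent radicals by \(U_P\) and \(U_{P^-}\), and let
\[
    \elem_P(I) = \langle U_P(R, I), U_{P^-}(R, I) \rangle.
\]
All choices of \(P^-\) are conjugate under \(U_P(K)\), so \(\elem_P(R)\) depends only on \(P\). As pointed schemes the unipotent radicals are vector bundles \cite[Exp. XXVI, corollary 2.5]{sga3}. Hence there is a pointed morphism \(f_P \colon \mathbb A^N \to G\) such that \(\langle f_P(I) \rangle = \elem_P(I)\) for all \(R\) and \(I\).

We use \textit{isotropic pinnings} from \cite[\S 2]{vor}. Such a pinning includes a split torus whose non-zero weights on the Lie algebra form a root system \(\Psi\), as well as a basis of \(\Psi\). It determines root subgroups and a pair of opposite parabolic subgroups, and we call the positive one \textit{standard}. The pinning has rank \(\geq 2\) if the standard parabolic subgroup is strictly proper and all components of \(\Psi\) have rank \(\geq 2\). Let us call a \(K\)-algebra \(B\) \textit{pinned} if \(G_B\) has an isotropic pinning of rank \(\geq 2\). Algebras over a pinned algebra are pinned. The local isotropic rank of \(G\) is at least \(2\) if all \(K_{\mathfrak m}\) are pinned.

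The next lemma collects known results.

\begin{lemma} \label{known}
    Let \(B\) be pinned and \(P_0\) be the standard parabolic subgroup of an isotropic pinning of \(G_B\) of rank \(\geq 2\).
    \begin{enumerate}
        \item The group \(\elem(B) = \elem_P(B)\) is the same for all strictly proper parabolic subgroups \(P \leq G_B\), and it is normal in \(G(B)\).
        \item If \(g \in G(B[t], t)\) lies in \(\elem(B_{\mathfrak m}[t])\) for all maximal ideals \(\mathfrak m\), then \(g \in \elem(B[t])\).
        \item If \(g_+ \in G(B[w])\), \(g_- \in G(B[w^{-1}], w^{-1})\), and \(g_+ g_-^{-1} \in \elem(B[w^{\pm 1}])\), then \(g_+ \in \elem(B[w])\).
        \item For every \(\gamma \in G(B)\) there is \(n \geq 1\) with \(\up \gamma {\elem_{P_0}(t^n B[t])} \leq \elem_{P_0}(t B[t])\).
        \item For every strictly proper parabolic subgroup \(P \geq P_0\) there is \(n \geq 1\) with \(\elem_{P_0}(t^n B[t]) \leq \elem_P(t B[t])\).
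    \end{enumerate}
\end{lemma}
\begin{proof}
    The first two claims are \cite[theorem 1 and lemma 17]{ps}. In (3) the classes of \(g_+\) and \(g_-\) modulo the elementary subgroups come from a common element of \(G(B)\) by \cite[theorem 1.1]{stavrova}, and the substitution \(w^{-1} = 0\) shows that this element is elementary. Claim (4) is \cite[lemma 20]{vor} applied to a pinning and its conjugate. Claim (5) is \cite[lemma 4]{ls}. By (4) it does not depend on the choice of \(P^-\).
\end{proof}

The \textit{isotropic rank} of a reductive group over a field \(k\) is the smallest \(k\)-rank of the \(k\)-simple factors of its adjoint group (it is infinite for tori). It does not decrease under field extensions. The \textit{fiberwise isotropic rank} of \(G\) is the minimum of the isotropic ranks of \(G_{\kappa(\mathfrak p)}\) over all prime ideals \(\mathfrak p\) of \(K\). An \textit{\'etale neighborhood} of \(\mathfrak p\) is an \'etale \(K\)-algebra with a \(K\)-homomorphism to \(\kappa(\mathfrak p)\).

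\begin{lemma} \label{hensel}
    Suppose that the fiberwise isotropic rank of \(G\) is at least \(2\). Then all henselian local \(K\)-algebras are pinned and every prime ideal of \(K\) has a pinned \'etale neighborhood. In both cases the pinning may be chosen so that its standard parabolic subgroup lies in a given parabolic subgroup of \(G\).
\end{lemma}
\begin{proof}
    Let \(S\) be henselian local with the residue field \(k\). The scheme of homomorphisms from a split torus to \(G\) is smooth \cite[Exp. XI, corollary 4.2]{sga3}, so a maximal split torus of \(G_k\) lifts to a maximal split torus of \(G_S\) with the same roots. Hence the maximal isotropic pinnings of \(G_S\) have rank \(\geq 2\). By \cite[lemma 2]{vor} any parabolic subgroup contains the standard parabolic subgroup of one of them. If \(S\) is the henselization of \(K_{\mathfrak p}\), then these finitely presented data are defined over an \'etale neighborhood of \(\mathfrak p\).
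\end{proof}

\begin{lemma} \label{special}
    Let \(H\) be a reductive group scheme over a regular local ring \(O\) with the field of fractions \(F\) and the residue field \(k\). Then the isotropic rank of \(H_k\) is not less than that of \(H_F\).
\end{lemma}
\begin{proof}
    Dividing by a regular parameter and using induction on the dimension, we reduce to a discrete valuation ring. We may assume that it is complete and \(H\) is adjoint. The decomposition of \(H_k\) into simple factors lifts to \(H\), so we may also assume that \(H_k\) is simple. If the isotropic rank of \(H_F\) is at least \(r\), then \(H_F\) has a chain of \(r\) distinct proper parabolic subgroups. The scheme of parabolic subgroups is projective \cite[Exp. XXVI, corollary 3.5]{sga3}, so this chain extends to \(H\) and gives such a chain in \(H_k\).
\end{proof}

Thus over a regular domain the fiberwise isotropic rank is the rank of the generic fiber. Let us show that in general the fiberwise rank may exceed the local one. Take
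\[
    K = \mathbb C[a^{\pm 1}, b^{\pm 1}, c^{\pm 1}] / ((b - 1)(c - 1)),
    \quad
    \mathcal A = (a, b)_3 \otimes_K (a, c)_4,
    \quad
    G = \glin_1(\mathcal A),
\]
where \((a, b)_n\) is the symbol Azumaya algebra of degree \(n\). Over every residue field one of the two factors splits, so the fiberwise isotropic rank is at least \(2\). Now let \(\mathfrak p = (b - 1, c - 1)\). A proper parabolic subgroup over \(K_{\mathfrak p}\) would give an idempotent \(e \in \mathcal A_{\mathfrak p}\) such that \(e \mathcal A_{\mathfrak p}\) has rank \(12 d\) with \(0 < d < 12\). Over the residue fields \(\mathbb C(a, b)\) and \(\mathbb C(a, c)\) of the two minimal primes the algebra \(\mathcal A\) has index \(3\) and \(4\) respectively. So \(d\) is divisible by \(12\), which is impossible. Hence the local isotropic rank is \(0\).

There are also examples with a global parabolic subgroup. The quasi-split group \(\mathrm{SU}_3\) associated with the connected \'etale double cover of a complex nodal affine cubic has split fibers, but its isotropic rank over the local ring of the node is \(1\).

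\section{Nisnevich patching}

\begin{lemma} \label{dilation}
    Let \(R\) be a \(K\)-algebra and \(s \in R\). If \(g \in G(R_s[v], v)\), then \(g(s^n v)\) lifts to \(G(R[v], v)\) for large \(n\). If \(g, g' \in G(R[v], v)\) coincide over \(R_s\), then \(g(s^n v) = g'(s^n v)\) for large \(n\).
\end{lemma}
\begin{proof}
    The scheme \(G\) is finitely presented, and \(R \times_{R_s} R_s[v]\) is the direct limit of copies of \(R[v]\) with the transition maps \(v \mapsto s v\).
\end{proof}

A \textit{neighborhood} of an element \(s \in B\) is a flat \(B\)-algebra \(A\) such that \(B / sB \to A / sA\) is an isomorphism. Then \(A \otimes_B R\) is a neighborhood of \(s \in R\) for every \(B\)-algebra \(R\). The henselization of \(B\) along \(sB\) is a neighborhood of \(s\) and a direct limit of \'etale ones \cite[Tag 0A02]{stacks}.

\begin{lemma} \label{square}
    Let \(A\) be a neighborhood of an element \(s\) of a \(K\)-algebra \(B\). Then \(A = B + s^n A\) and \(A_s = B_s + s^n A\) for all \(n \geq 0\), and \(B = A \times_{A_s} B_s\). In particular, \(G(B) = G(A) \times_{G(A_s)} G(B_s)\).
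\end{lemma}
\begin{proof}
    By flatness, \(M \to A \otimes_B M\) is bijective for every \(B\)-module \(M\) with \(M_s = 0\). Apply this to \(B / s^n B\) and to the kernel and the cokernel of \(B \to B_s\).
\end{proof}

The following induction principle is a version of the description of the Nisnevich topology on affine schemes in \cite{ahw}.

\begin{lemma} \label{induction}
    Let \(\mathcal C\) be a class of \(K\)-algebras with the following properties.
    \begin{itemize}
        \item Algebras over members of \(\mathcal C\) lie in \(\mathcal C\).
        \item If \(s \in B\) and both \(B_s\) and the henselization of \(B\) along \(sB\) lie in \(\mathcal C\), then \(B \in \mathcal C\).
        \item Every prime ideal of \(K\) has an \'etale neighborhood in \(\mathcal C\).
    \end{itemize}
    Then \(K \in \mathcal C\).
\end{lemma}
\begin{proof}
    Let \(I = (s_1, \ldots, s_r)\) be an ideal of a \(K\)-algebra \(B\). We claim that \(B \in \mathcal C\) if all \(B_{s_i}\) lie in \(\mathcal C\) and some \'etale \(B\)-algebra \(A \in \mathcal C\) has a \(B\)-homomorphism to \(B / I\). Put \(C_0 = B\) and let \(C_i\) be the henselization of \(C_{i - 1}\) along \(s_i C_{i - 1}\). Then \(C_r / I C_r = B / I\), and the pair \((C_r, I C_r)\) is henselian by \cite[Tags 09XK and 0DYD]{stacks}. So \(A \to B / I\) lifts to \(C_r\) and \(C_r \in \mathcal C\). Since \((C_{i - 1})_{s_i} \in \mathcal C\), the claim follows by descending induction on \(i\).

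    Let \(J\) be the ideal generated by all \(s \in K\) with \(K_s \in \mathcal C\). If \(J = K\), apply the claim with \(A = 0\). Otherwise choose a prime \(\mathfrak p\) minimal over \(J\) and its \'etale neighborhood \(K' \in \mathcal C\). The maximal ideal of \((K / J)_{\mathfrak p}\) is nil, so \(K' \to \kappa(\mathfrak p)\) lifts to this ring. By finite presentation it further lifts to \(K_a / (s_1, \ldots, s_r)\) for some \(a \notin \mathfrak p\) and some \(s_i\) with \(K_{s_i} \in \mathcal C\). By the claim \(K_a \in \mathcal C\), contradicting \(a \notin J\).
\end{proof}

\section{Elementary paths}

In this section and the next two the fiberwise isotropic rank of \(G\) is at least \(2\). For a \(K\)-algebra \(R\) let
\[
    \lelem(R) = \{ g \in G(R) \mid g \in \elem(R') \text{ for every pinned } R \text{-algebra } R' \}.
\]
This is a normal subgroup functor of \(G\), and \(\lelem(R) = \elem(R)\) for pinned \(R\). Elements of \(G(R[t], t)\) are called \textit{paths} over \(R\), and elements of
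\[
    \paths(R) = \lelem(R[t]) \cap G(R[t], t)
\]
are called \textit{elementary paths}. A path is elementary if and only if it lies in \(\elem(R'[t])\) for all pinned \(R\)-algebras \(R'\), because any homomorphism \(R[t] \to R'\) factors through \(R'[t]\). We define the \textit{elementary subgroup} as
\[
    \elem_G(R) = \{ g(1) \mid g \in \paths(R) \} \leq G(R).
\]
It depends only on the group scheme \(G_R\).

Let \(B\) be a \(K\)-algebra. A pointed morphism \(f\) from an affine space to \(G\), defined over \(B\), is \textit{ample over \(B\)} if for every \(B\)-algebra \(R\)
\begin{enumerate}
    \item[(A1)] \(\langle f(R) \rangle \leq \lelem(R)\);
    \item[(A2)] for every \(g \in \paths(R)\) there is \(n \geq 1\) such that \(g(t^n) \in \langle f(t R[t]) \rangle\).
\end{enumerate}
Ampleness is preserved by base change and by multiplying the argument of \(f\) by a unit. We also use the following comparison. If \(f\) is ample over \(B\), a pointed morphism \(f'\) satisfies (A1), and
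\begin{equation} \label{compare}
    f(t^k x) \in \langle f'(t B[t, x]) \rangle \quad \text{for some } k \geq 1,
\end{equation}
then \(f'\) is ample over \(B\). Indeed, \eqref{compare} implies \(\langle f(t^k R[t]) \rangle \leq \langle f'(t R[t]) \rangle\).

\begin{lemma} \label{pinned-ample}
    In the notation of lemma \ref{known} the morphism \(f_P\) is ample over \(B\) for every strictly proper parabolic subgroup \(P \geq P_0\).
\end{lemma}
\begin{proof}
    Condition (A1) is clear. Any \(g \in \paths(R)\) is a product of elements \(u_i(t)\) of \(U_{P_0}(R[t])\) and \(U_{P_0^-}(R[t])\). Since \(g(0) = 1\), it is also a product of \(G(R)\)-conjugates of the elements \(u_i(t) u_i(0)^{-1} \in \elem_{P_0}(t R[t])\). Now apply parts (4) and (5) of lemma \ref{known} to \(R\).
\end{proof}

\begin{lemma} \label{elem-dilation}
    Let \(s \in B\), and let \(f\) be a pointed morphism defined over \(B\) and ample over \(B_s\). Let \(R\) be a \(B\)-algebra and \(\theta \in \lelem(R_s[t, v])\) be such that \(\theta(t, 0) = 1\). Then there are \(k \geq 1\), \(m \geq 0\), and \(\theta' \in \langle f(t R[t, v]) \rangle\) such that \(\theta'(t, 0) = 1\) and
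    \[
        \theta'(t, v) = \theta(t^k, s^m t^k v) \quad \text{over } R_s.
    \]
\end{lemma}
\begin{proof}
    Apply (A2) to the path \(\theta(t, y v)\) over \(R_s[t, v]\) with the parameter \(y\). We get
    \[
        \theta(t, y^k v) = \prod_i f(y\, a_i(y, t, v))^{\eps_i}
    \]
    for some \(a_i \in R_s[y, t, v]^N\) and \(\eps_i = \pm 1\). Choose \(n\) such that the coefficients of all \(s^n a_i\) lift to \(R\), and simultaneously substitute \(t \mapsto t^k\) and \(y \mapsto s^n t\). Then all arguments of \(f\) lift to \(t R[t, v]\), so \(\theta(t^k, s^{nk} t^k v)\) lifts to some \(\theta'' \in \langle f(t R[t, v]) \rangle\). Take \(m = nk\) and \(\theta' = \theta''(t, v)\, \theta''(t, 0)^{-1}\).
\end{proof}

Putting \(t = 1\) we obtain the usual dilation principle. Namely, if \(f\) is ample over \(B\) and \(\theta \in \lelem(R_s[v])\) satisfies \(\theta(0) = 1\), then \(\theta(s^m v)\) lifts to \(\lelem(R[v]) \cap G(R[v], v)\) for large \(m\).

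The next two lemmas are variants of results from \cite{abe, stavrova}.

\begin{lemma} \label{factor}
    Let \(C\) be pinned and \(D\) be a neighborhood of \(s \in C\). Then every \(g \in \elem(D_s)\) is equal over \(D_s\) to a product \(e \delta\) with \(e \in \elem(C_s)\) and \(\delta \in G(D, sD)\).
\end{lemma}
\begin{proof}
    Let \(f = f_P\) for a strictly proper parabolic subgroup \(P \leq G_C\), and write \(g = \prod_i f(c_i)^{\eps_i}\). For tuples of variables \(v_i\) put
    \[
        \theta(v) = \Bigl( \prod_i f(c_i - v_i)^{\eps_i} \Bigr)^{-1} g \in G(D_s[v], v).
    \]
    By lemma \ref{dilation} some \(\theta(s^m v)\) lifts to \(\theta' \in G(D[v], v)\). By lemma \ref{square} we have \(c_i = b_i + s^{m + 1} d_i\) with \(b_i \in C_s^N\) and \(d_i \in D^N\). Take \(e = \prod_i f(b_i)^{\eps_i}\) and \(\delta = \theta'(s d)\).
\end{proof}

\begin{lemma} \label{monic}
    Let \(R\) be pinned, \(p \in R[w]\) be monic of degree \(d\), and \(p^* = w^{-d} p\). If \(g_+ \in G(R[w])\), \(g_- \in G(R[w^{-1}]_{p^*}, w^{-1})\), and \(g_+^{-1} g_- \in \elem(R[w^{\pm 1}]_p)\), then \(g_+ \in \elem(R[w])\).
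\end{lemma}
\begin{proof}
    Apply lemma \ref{factor} to \(C = R[w^{-1}]\), \(D = C_{p^*}\), and \(s = w^{-1}\). We get \(g_+^{-1} g_- = e \delta\). By lemma \ref{square} the elements \(g_+ e \in G(C_s)\) and \(g_- \delta^{-1} \in G(D, sD)\) come from a common element of \(G(C, sC)\). It remains to apply lemma \ref{known}(3) to \(g_+\) and this element.
\end{proof}

\begin{lemma} \label{lgp}
    A path \(g\) over a \(K\)-algebra \(R\) is elementary if and only if \(g \in \elem(S[t])\) for all henselian local \(R\)-algebras \(S\). In particular, if \(R\) is a \(B\)-algebra, \(A\) is the henselization of \(B\) along \(sB\), and \(g\) is elementary over both \(R_s\) and \(A \otimes_B R\), then \(g\) is elementary.
\end{lemma}
\begin{proof}
    The condition is necessary by lemma \ref{hensel}. The second claim follows from the first one, because every henselian local \(B\)-algebra is an algebra over \(B_s\) or over \(A\).

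    To prove sufficiency, we may assume that \(R\) is pinned and, by lemma \ref{known}(2), local with the maximal ideal \(\mathfrak m\). Then \(g \in \elem(A[t])\) for an \'etale neighborhood \(A\) of \(\mathfrak m\). By \cite[Tag 00UE]{stacks} we may take \(A = R[w]_q / (p)\), where \(p\) is monic and \(p'\) is invertible in \(A\). After a translation of \(w\) we have \(p(0) \in \mathfrak m\) and \(q(0) \notin \mathfrak m\). Let \(\omega \in A\) be the image of \(w\) and write \(p = (w - \omega) p_1\) in \(A[w]\). Put
    \[
        C = R[w]_q, \quad D = A[w]_{q p_1}.
    \]
    Since \(p_1(\omega) = p'(\omega)\) is invertible, \(D / pD = A = C / pC\). So \(D\) is a neighborhood of \(p \in C\).

    Consider the element
    \[
        \gamma(x, t) = g(x + t / p)\, g(x)^{-1} \in G(R[w]_p[x, t], t).
    \]
    It lies in \(\elem(D_p[x, t])\), because \(D\) is an \(A\)-algebra. By lemmas \ref{factor} and \ref{square} we have \(\gamma = e \delta\) over \(C_p\) for some \(e \in \elem(C_p[x, t])\) and \(\delta \in G(C[x, t])\). Replacing these factors by \(e\, e(x, 0)^{-1}\) and \(\delta(x, 0)^{-1} \delta\), we may assume that they are trivial at \(t = 0\). Now substitute \(t \mapsto q^m t\) with large \(m\). By lemmas \ref{pinned-ample} and \ref{elem-dilation} the first factor lifts to \(\elem(R[w]_p[x, t])\), and by lemma \ref{dilation} the second one lifts to \(G(R[w][x, t])\). Both lifts are trivial at \(t = 0\). Increasing \(m\) by lemma \ref{dilation} once more, we obtain
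    \[
        \gamma(x, q^m t) \in \elem(R[w]_p[x, t])\, G(R[w][x, t]).
    \]

    Write \(q^m = r + p b\) in \(R[w]\) with \(\deg r < \deg p\), and put \(x = -b t\). Since \(\gamma(-bt, q^m t) = g(t r / p)\, g(-b t)^{-1}\), we get
    \[
        g(t r / p) \in \elem(R[t][w]_p)\, g_+
        \quad \text{for some } g_+ \in G(R[t][w]).
    \]
    As \(r / p \in w^{-1} R[w^{-1}]_{p^*}\), lemma \ref{monic} applies to the ring \(R[t]\) and \(g_- = g(t r / p)\). Hence \(g_+\) is elementary and \(g(t r / p) \in \elem(R[t][w]_p)\). The substitution \(t \mapsto p t\) gives \(g(t r) \in \elem(R[t][w]_p)\), so \(g(t r) \in \elem(R[t][w])\) by lemma \ref{monic} with \(g_- = 1\). Finally, put \(w = 0\). The element \(r(0) = q(0)^m - p(0) b(0)\) is invertible, so \(g \in \elem(R[t])\).
\end{proof}

\section{Ample morphisms}

In this section we show that both ampleness and the existence of ample morphisms satisfy the second condition of lemma \ref{induction}.

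\begin{lemma} \label{double}
    Let \(R\) be a \(K\)-algebra and \(A = R[w] / J\) be \'etale over \(R\), where \(w\) is a tuple of variables. Let \(Q = R[w] \times_A R[w]\). If \(z \in \paths(R[w])\) is trivial over \(A\), then the path \((1, z)\) over \(Q\) is elementary.
\end{lemma}
\begin{proof}
    By lemma \ref{lgp} it suffices to check this over a henselian local \(Q\)-algebra \(S\). The ideals \(J \times 0\) and \(0 \times J\) of \(Q\) have zero product. If one of them generates the unit ideal of \(S\), then the other maps to zero. In this case \(Q \to S\) factors through one of the projections \(Q \to R[w]\), and the claim is clear.

    Otherwise the residue field of \(S\) is an algebra over \(Q / (J \times J) = A\). Since \(S\) is henselian, this structure lifts to an \(R\)-homomorphism \(A \to S\). So by flatness \(Q \to S\) extends to the ring
    \[
        A \otimes_R Q = A[w] \times_{A \otimes_R A} A[w].
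    \]
    The multiplication \(A \otimes_R A \to A\) is the localization at an idempotent. Let \(c \in A[w]\) be a lift of this idempotent. By construction \((c, c)\) maps to \(1\) in the residue field of \(S\). Therefore \(Q \to S\) factors through \(D \times_A D\), where \(D = A[w]_c\) and the map \(\eta \colon D \to D / JD = A\) is a homomorphism of \(A\)-algebras. Since \(\eta(z) = 1\), the path \((1, z)\) over \(D \times_A D\) is the image of \(z \in \paths(D)\) under the ring homomorphism \(d \mapsto (\eta(d), d)\). Hence it is elementary.
\end{proof}

In the next two lemmas \(B\) is a \(K\)-algebra, \(s \in B\), and \(A\) is the henselization of \(B\) along \(sB\). Tensor products are taken over \(B\).

\begin{lemma} \label{descent}
    If a pointed morphism \(f\) defined over \(B\) is ample over \(A\) and over \(B_s\), then it is ample over \(B\).
\end{lemma}
\begin{proof}
    The path \(f(t x)\) over \(B[x]\) is elementary by lemma \ref{lgp}, and this gives (A1). Let \(R\) be a \(B\)-algebra and \(g \in \paths(R)\). In proving (A2) we may replace \(t\) by its powers. So assume that \(g \in \langle f(t (A \otimes R)[t]) \rangle\) over \(A \otimes R\). The same then holds with \(A\) replaced by some \'etale neighborhood
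    \[
        A' = B[w_1, \ldots, w_M] / (j_1, \ldots, j_r)
    \]
    of \(s\). Let \(\omega \in A'^M\) be the image of \(w\). Lifting the arguments of \(f\), we find \(h(w, t) \in \langle f(t R[w, t]) \rangle\) such that \(h(\omega, t) = g(t)\) over \(A' \otimes R\). Put
    \[
        z(w, t) = h(w, t)^{-1} g(t) \in \paths(R[w]),
    \]
    so \(z(\omega, t) = 1\). We are going to find \(w_0 \in B^M\) and \(k \geq 1\) such that \(z(w_0, t^k) \in \langle f(t R[t]) \rangle\).

    By lemma \ref{double} the path \((1, z)\) over the \(B_s\)-algebra \(Q = R_s[w] \times_{A' \otimes R_s} R_s[w]\) is elementary. After replacing \(t\) by a power in \(g\), \(h\), and \(z\), we have \((1, z) \in \langle f(t Q[t]) \rangle\). This means that there are \(a_i, c_{il} \in R_s[w, t]^N\) and \(\eps_i = \pm 1\) such that over \(R_s\)
    \[
        1 = \prod_i f(t a_i)^{\eps_i},
        \qquad
        z = \prod_i f\Bigl( t a_i + t \sum_{l = 1}^r j_l(w)\, c_{il} \Bigr)^{\eps_i}.
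    \]
    Introduce variables \(v_1, \ldots, v_r\) and let
    \[
        \theta(w, t, v) = \prod_i f\Bigl( t a_i + \sum_{l = 1}^r v_l\, c_{il} \Bigr)^{\eps_i} \in \lelem(R_s[w, t, v]).
    \]
    Then \(\theta(w, t, 0) = 1\) and \(\theta(w, t, t j(w)) = z(w, t)\). Lemma \ref{elem-dilation} for the ring \(R[w]\) gives \(k\), \(m\), and \(\theta' \in \langle f(t R[w, t, v]) \rangle\) such that \(\theta'(w, t, 0) = 1\) and
    \begin{equation} \label{open-part}
        \theta'(w, t, s^{-m} j(w)) = z(w, t^k) \quad \text{over } R_s.
    \end{equation}

    Let \(u\) be a new tuple of \(M\) variables. Since \(j(\omega) = 0\), we can write \(j(\omega + s^m u) = s^m j^*(u)\) with \(j^* \in A'[u]^r\) and \(j^*(0) = 0\). The elements
    \[
        \theta'(\omega + s^m u, t, j^*(u)),
        \quad
        z(\omega + s^m u, t^k)
    \]
    of \(G((A' \otimes R)[t, u])\) are trivial at \(u = 0\), and by \eqref{open-part} they coincide after inverting \(s\). By lemma \ref{dilation} they become equal after a substitution \(u \mapsto s^n u\). By lemma \ref{square} there are \(w_0 \in B^M\) and \(u_0 \in A'^M\) with \(w_0 = \omega + s^{m + n} u_0\) in \(A'^M\). The tuples \(j^*(s^n u_0) \in A'^r\) and \(s^{-m} j(w_0) \in B_s^r\) coincide over \(A'_s\), so they come from some \(v_0 \in B^r\). Now the identity
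    \[
        \theta'(w_0, t, v_0) = z(w_0, t^k)
    \]
    holds over \(A' \otimes R\) by the choice of \(n\), and over \(R_s\) by \eqref{open-part}. By lemma \ref{square} it holds over \(R\). Therefore
    \[
        g(t^k) = h(w_0, t^k)\, \theta'(w_0, t, v_0) \in \langle f(t R[t]) \rangle. \qedhere
    \]
\end{proof}

\begin{lemma} \label{existence}
    If there are ample morphisms over \(A\) and over \(B_s\), then there is an ample morphism over \(B\).
\end{lemma}
\begin{proof}
    Let \(f_A(x)\) be ample over \(A\). Take an ample morphism over \(B_s\) and multiply its argument by a power of \(s\). By lemma \ref{dilation} we obtain a pointed morphism \(f_0 \colon \mathbb A^N_B \to G_B\) ample over \(B_s\). After one more such rescaling \(f_0\) satisfies (A1) over \(A\). This follows from the dilation principle for \(f_A\) and the second part of lemma \ref{dilation}.

    Applying (A2) for \(f_0\) to the path \(f_A(t x)\) over \(A_s[x]\), we get
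    \[
        f_A(t^n x) = \prod_i f_0(t c_i(t, x))^{\eps_i} \quad \text{over } A_s
    \]
    for some \(c_i \in A_s[t, x]^N\). For tuples of variables \(v_i\) put
    \[
        \theta(t, v) = \Bigl( \prod_i f_0(t c_i(t, x) - v_i)^{\eps_i} \Bigr)^{-1} f_A(t^n x).
    \]
    Let \(k\), \(m\), and \(\theta'\) be given by lemma \ref{elem-dilation} for \(f_0\) and \(R = A[x]\). By lemma \ref{square} we have \(c_i(t^k, x) = b_i + s^m d_i\) with \(b_i \in B_s[t, x]^N\) and \(d_i \in A[t, x]^N\). The element \(e(t, x) = \theta'(t, d)\) lies in \(\langle f_0(t A[t, x]) \rangle\) and satisfies
    \[
        f_A(t^{nk} x)\, e(t, x)^{-1} = \prod_i f_0(t^k b_i)^{\eps_i} \quad \text{over } A_s.
    \]
    The left side is defined over \(A\) and the right side over \(B_s\). So both come from an element \(f_1(t, x) \in G(B[t, x])\), and \(f_1(0, x) = 1\).

    Consider \(f_1\) as a pointed morphism in the variables \((t, x)\), and let \(f\) be the product of \(f_0\) and \(f_1\) in independent variables. The two expressions for \(f_1\) show that \(f\) satisfies (A1) over \(A\) and over \(B_s\). It is ample over \(B_s\) because \(f_0\) is. Over \(A\) we have
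    \[
        f_A(t^{nk + 1} x) = f_1(t, t x)\, e(t, t x) \in \langle f(t A[t, x]) \rangle,
    \]
    so \(f\) is ample over \(A\) by \eqref{compare}. It remains to apply lemma \ref{descent}.
\end{proof}

\begin{lemma} \label{global}
    There is an ample morphism over \(K\). A pointed morphism defined over \(K\) is ample if it is ample over some \'etale neighborhood of each prime ideal.
\end{lemma}
\begin{proof}
    For the first claim apply lemma \ref{induction} to the class of algebras admitting an ample morphism, using lemmas \ref{hensel}, \ref{pinned-ample}, and \ref{existence}. For the second one apply it to the class of algebras over which the given morphism is ample, using lemma \ref{descent}.
\end{proof}

\section{Fiberwise isotropic elementary groups}

\begin{theorem} \label{generation}
    Let \(G\) be a reductive group scheme of fiberwise isotropic rank \(\geq 2\) over a ring \(K\). Then \(\elem_G\) is scheme generated by a morphism \(\mathbb A^N \to G\), namely by any ample one. In particular, \(\elem_G\) preserves surjections, finite products, and direct limits of \(K\)-algebras. For every \(K\)-algebra \(R\) the subgroup \(\elem_G(R)\) is normal in \(G(R)\) and invariant under all automorphisms of the group scheme \(G_R\).
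\end{theorem}
\begin{proof}
    Let \(f\) be ample over \(K\). It exists by lemma \ref{global}. For \(a \in R^N\) the path \(f(t a)\) is elementary by (A1), so \(\langle f(R) \rangle \leq \elem_G(R)\). The opposite inclusion follows from (A2) with \(t = 1\). An automorphism of \(G_R\) permutes strictly proper parabolic subgroups over every \(R\)-algebra. By lemma \ref{known}(1) it preserves \(\paths(R)\), and hence \(\elem_G(R)\).
\end{proof}

\begin{theorem} \label{comparison}
    Let \(G\) be a reductive group scheme of fiberwise isotropic rank \(\geq 2\) over a ring \(K\), and let \(R\) be a \(K\)-algebra.
    \begin{enumerate}
        \item If \(P \leq G_R\) is a strictly proper parabolic subgroup, then \(\elem_G(R) = \elem_P(R)\).
        \item If the local isotropic rank of \(G_R\) is at least \(2\), then \(\elem_G(R)\) is the elementary subgroup constructed in \cite{vor}.
    \end{enumerate}
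\end{theorem}
\begin{proof}
    We may assume that \(R = K\). In the first case \(f_P\) is ample over an \'etale neighborhood of each prime ideal by lemmas \ref{hensel} and \ref{pinned-ample}. So it is ample by lemma \ref{global}, and theorem \ref{generation} applies.

    In the second case choose \(a_1, \ldots, a_n \in K\) generating the unit ideal and isotropic pinnings of rank \(\geq 2\) over \(K_{a_i}\). By \cite[theorem 1]{vor} the functor constructed there is scheme generated by finitely many pointed morphisms from affine spaces. Over \(K_{a_i}\) they include the parametrizations of all root subgroups of the \(i\)-th pinning, up to an invertible rescaling of coordinates. Let \(f\) be the product of these morphisms. Over pinned algebras the functor from \cite{vor} coincides with \(\elem\) by \cite[theorem 3]{vor}, so \(f\) satisfies (A1). It satisfies (A2) over every \(K_{a_i}\) by lemma \ref{pinned-ample}. We conclude by lemma \ref{global} and theorem \ref{generation}.
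\end{proof}

\begin{theorem} \label{perfect}
    Let \(G\) be a reductive group scheme of fiberwise isotropic rank \(\geq 2\) over a ring \(K\). Suppose that the absolute root systems of its fibers over residue fields of two elements have no components of types \(\mathsf B_2\) and \(\mathsf G_2\). Then \(\elem_G(R)\) is perfect for every \(K\)-algebra \(R\).
\end{theorem}
\begin{proof}
    Let \(f\) be ample over \(K\). Denote by \(f_l\) the product of \(l\) copies of \(f(x) f(x')^{-1}\) in independent variables, and let \(c_l(y, y') = [f_l(y), f_l(y')]\). By theorem \ref{generation} it suffices to show that some \(c_l\) is ample over \(K\). All \(c_l\) satisfy (A1), and ampleness passes from \(c_l\) to \(c_{l + 1}\). So by lemmas \ref{induction} and \ref{descent} it is enough to find, for each prime ideal \(\mathfrak p\), an \'etale neighborhood over which some \(c_l\) is ample.

    Let \(S\) be the henselization of \(K_{\mathfrak p}\) and \(P\) be the standard parabolic subgroup of an isotropic pinning of \(G_S\) of rank \(\geq 2\). Under our assumption \cite[lemma 5]{ls} gives \(k \geq 1\) such that
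    \[
        \elem_P(t^k S[x, t]) \leq [\elem_P(t S[x, t]), \elem_P(t S[x, t])].
    \]
    Thus \(f_P(t^k x)\) is a product of commutators of elementary paths over \(S[x]\). After replacing \(t\) by a power, all these paths lie in \(\langle f(t S[x, t]) \rangle\). Hence \(f_P(t^{k'} x) \in \langle c_l(t S[x, t]) \rangle\) for some \(k'\) and \(l\). The pinning and this relation are defined over an \'etale neighborhood of \(\mathfrak p\). Over it \(c_l\) is ample by lemma \ref{pinned-ample} and \eqref{compare}.
\end{proof}

\section{Fibers of small rank}

In this section \(G\) is again an arbitrary reductive group scheme. If \(H\) is a \(k\)-simple adjoint group over a field \(k\), then \(H_F\) is \(F\)-simple for every regular field extension \(F / k\). If in addition \(F\) is the field of fractions of a regular local \(k\)-algebra with the residue field \(k\), then \(H_F\) and \(H\) have the same rank by lemma \ref{special}.

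\begin{lemma} \label{rank-zero}
    Let \(G\) be a reductive group of isotropic rank \(0\) over a field \(k\). Then no subgroup functor \(E \leq G\) preserving surjections contains \(\elem_P(R)\) for all \(k\)-algebras \(R\) and all strictly proper parabolic subgroups \(P \leq G_R\).
\end{lemma}
\begin{proof}
    Let \(\pi \colon G \to H\) be the projection to an anisotropic simple factor of the adjoint group. The group \(H\) stays anisotropic over \(F = k(x)\) and over \(F((t^{-1}))\). So \(H(F((t^{-1})))\) is bounded by the theorem of Bruhat, Tits, and Rousseau \cite{prasad}. It follows that \(H(F[t]) = H(F)\), because for a non-constant \(g \in H(F[t])\) the sequence \(g(t^n)\) is unbounded.

    Let \(k' / k\) be a finite separable extension splitting \(G\). If \(E\) exists, then \(E(k'[t])\) contains a root element \(u(t)\) with non-constant \(\pi(u(t))\). It lifts to \(G(k[x, t])\) along a surjection \(k[x] \to k'\). The image of the lift in \(H(F[t])\) is not constant, a contradiction.
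\end{proof}

\begin{lemma} \label{rank-one}
    Let \(G\) be a reductive group of isotropic rank \(1\) over a field \(k\), with the coordinate algebra \(k[G]\). Let \(P \leq G\) be a strictly proper parabolic subgroup. Then \(\elem_P(k[G][t])\) is not normal in \(G(k[G][t])\).
\end{lemma}
\begin{proof}
    Let \(\pi \colon G \to H\) be the projection to a simple factor of rank \(1\) of the adjoint group, and let \(Y\) be the projective variety of parabolic subgroups of \(H\) of the same type as \(o^+ = \pi(P)\). It also contains \(o^- = \pi(P^-)\). The group \(G\) acts on \(Y\) through \(\pi\). For a \(k\)-algebra \(R\) put
    \[
        \Sigma(R) = \elem_P(R) \cdot \{ o^+, o^- \} \subseteq Y(R).
    \]

    Let \(A\) be a \(k\)-domain such that \(H\) has rank \(1\) over its field of fractions \(F\). Put \(O = F[t^{-1}]_{(t^{-1})}\), and let \(\rho \colon Y(F(t)) = Y(O) \to Y(F)\) be the evaluation at \(t = \infty\). For \(Q \in Y(F)\) let \(V_Q = U_Q(F[t], t)\). We claim that
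    \begin{equation} \label{ping-pong}
        \rho(u y) = Q \quad \text{if } 1 \neq u \in V_Q, \ y \in Y(F(t)), \ \rho(y) \neq Q.
    \end{equation}
    Indeed, the subgroups opposite to \(Q\) form an open subscheme \(\Omega \subseteq Y_F\) with a simply transitive action of \(U_Q\). By the Bruhat decomposition in rank one \(Y(F) = \{ Q \} \sqcup \Omega(F)\). If both \(\rho(y)\) and \(\rho(u y)\) differ from \(Q\), then \(y, u y \in \Omega(O)\). So \(u \in U_Q(O) \cap V_Q = 1\).

    Separating constant terms as in the proof of lemma \ref{pinned-ample}, we can write any point of \(\Sigma(A[t])\) as \(u_l \cdots u_1 Q_0\) with \(Q_0, \ldots, Q_l \in \Sigma(A)\) and \(u_i \in V_{Q_i}\). If \(l\) is minimal, then \(u_i \neq 1\) and \(Q_i \neq Q_{i - 1}\) for all \(i \geq 1\). By \eqref{ping-pong} the value of \(\rho\) at this point is \(Q_l\). Thus
    \begin{equation} \label{orbit}
        \rho(\Sigma(A[t])) \subseteq \Sigma(A).
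    \end{equation}

    The unipotent radicals of \(o^\pm\) are non-trivial direct factors of \(U_P\) and \(U_{P^-}\), and as schemes they are affine spaces. So there are pointed morphisms \(u^+ \colon \mathbb A^1 \to U_P\) and \(u^- \colon \mathbb A^1 \to U_{P^-}\) such that \(\pi u^\pm\) are closed embeddings. Suppose that \(\elem_P(k[G][t])\) is normal. Take \(A = k[G]\) and let \(\gamma \in G(A)\) be the generic element. Then \(\up \gamma {u^+(t)} \in \elem_P(A[t])\) and \(\gamma o^+ \neq o^+\). By \eqref{ping-pong} and \eqref{orbit} we have
    \[
        \gamma o^+ = \rho(\up \gamma {u^+(t)}\, o^+) \in \Sigma(A).
    \]
    Specializing \(\gamma\), we conclude that \(G(R)\, o^+ \subseteq \Sigma(R)\) for all \(k\)-algebras \(R\).

    Now take \(A = k[z^2, z^3]\) and \(Q = u^-(z)\, o^+ \in Y(k(z))\). The morphism \(Q \colon \mathbb A^1 \to Y\) has non-zero differential at the origin, so it does not factor through \(\Spec(A)\). In other words, \(Q \notin Y(A)\), and in particular \(Q \neq o^+\). By lemma \ref{dilation} the element \(g = \up{u^-(z)}{u^+(z^{2m} t)}\) lies in \(G(A[t])\) for large \(m\), and \(1 \neq \pi(g) \in V_Q\). We have shown that \(g o^+ \in \Sigma(A[t])\). So \(Q = \rho(g o^+) \in \Sigma(A) \subseteq Y(A)\) by \eqref{ping-pong} and \eqref{orbit}, a contradiction.
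\end{proof}

\begin{theorem} \label{criterion}
    The following conditions on a reductive group scheme \(G\) over a ring \(K\) are equivalent.
    \begin{enumerate}
        \item The fiberwise isotropic rank of \(G\) is at least \(2\).
        \item There is a subgroup functor \(E \leq G\), scheme generated by a morphism from an affine space, such that \(E(R) = \elem_P(R)\) for every \(K\)-algebra \(R\) and every strictly proper parabolic subgroup \(P \leq G_R\).
    \end{enumerate}
    If \(G\) has a strictly proper parabolic subgroup \(P\), then they are also equivalent to the following one.
    \begin{enumerate}
        \item[3.] The subgroup \(\elem_P(R)\) is normal in \(G(R)\) for every \(K\)-algebra \(R\).
    \end{enumerate}
\end{theorem}
\begin{proof}
    The first condition implies the other two by theorems \ref{generation} and \ref{comparison}. Suppose that (2) holds. Then \(E\) preserves surjections, so by lemma \ref{rank-zero} no fiber has isotropic rank \(0\). A fiber of isotropic rank \(1\) would have a strictly proper parabolic subgroup \(P\). For all algebras \(R\) over its residue field and all \(g \in G(R)\) we would get
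    \[
        \up g {\elem_P(R)} = \elem_{\up g P}(R) = E(R) = \elem_P(R),
    \]
    contrary to lemma \ref{rank-one}. Finally, in (3) fibers of rank \(0\) are excluded by the existence of \(P\), and fibers of rank \(1\) by lemma \ref{rank-one}.
\end{proof}

The equality \(E(R) = \elem_P(R)\) in the second condition cannot be replaced by normality together with the inclusion \(\elem_P(R) \leq E(R)\). For example, the matrices \(1 + c \binom ab (-b, a)\) with \(a, b, c \in R\) generate a normal subgroup of \(\slin_2(R)\) containing all elementary transvections. We do not know which other groups of rank one admit such an enlargement.

\end{document}
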